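\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}

\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ph}{\varphi}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The Sine-Gordon $S$-matrix without determinants\\
\Large A short proof of the Bahns--Rejzner estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the estimate by which Bahns and Rejzner showed
that the $S$-matrix of the Lorentzian Sine-Gordon model converges in the finite
regime $\beta=\hbar a^2/4\pi<1$. Counting pairs of points in an interval gives
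one majorant for all configurations of charges, and a Gamma integral then bounds
the $n$-th order by $C^n(n!)^{\beta-1}$. We deduce the convergence of the
$S$-matrix and the interacting current in Hadamard states and in the vacuum,
and of the interacting field in Hadamard states.
\end{abstract}

\section{Introduction}

In perturbative algebraic quantum field theory (pAQFT), the $S$-matrix and the
interacting fields are at first only formal power series. Bahns and Rejzner
\cite{BR} proved that these series converge for the massless Sine-Gordon model on
2-dimensional Minkowski space, in the range of parameters where no
renormalization is required. Their main result \cite[Proposition~6]{BR} is a
factorial bound on the $n$-th order of the $S$-matrix, for a cutoff function of
small support. In null coordinates, the quantity to be bounded is the square of
the partition function of $n$ charges $\pm1$ on an interval, with logarithmic
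interaction and arbitrary total charge.

The proof in \cite{BR} extends Fr\"ohlich's Euclidean argument \cite{Fro}. It
writes the Boltzmann weight as a power of a Cauchy--Vandermonde determinant,
applies H\"older's inequality, performs a Laplace expansion, estimates the two
kinds of minors separately and sums over the charge sectors. Determinant
estimates also underlie the later work on the local nets of the model
\cite{BFR}, on its massive version \cite{BPR} and on its stress tensor
\cite{FC1,FC2}. A second method is known for log-gases. One bounds the weight in
terms of nearest neighbour distances by an inequality of Onsager's type
\cite{Ons}, and integrates by enumerating the nearest neighbour graphs
\cite{GP}. On a line, these two steps are provided by Junnila, Saksman and Webb
in \cite[Theorem~7.1]{JSW1} and \cite[Lemma~3.10]{JSW2}. They give the same
growth rate of the partition function as we find below.

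Our contribution is a proof which needs neither determinants nor graphs. We keep
Onsager's idea of completing the energy to a square, and we use the
representation of the logarithm as a measure of a set of intervals, which is the
cone construction of Bacry and Muzy \cite{BM} (see also \cite{RV}). The point is
that on a line the square can be completed exactly: an interval that contains
$N\ge2$ of the charges contains $N-1$ pairs of neighbours and $N-2$ pairs of
second neighbours. The resulting majorant is a single product, independent of the
charges, and its integral can be bounded in a few lines. We take only
definitions from \cite{BR}, and we use no estimate from the works just cited.

Section~\ref{sec:frame} fixes the notation. The main estimate and its complete
proof are in Section~\ref{sec:S}. The convergence results for Hadamard states and
the vacuum follow in Section~\ref{sec:states}, and those for interacting fields
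in Section~\ref{sec:fields}.

\section{The framework and the vertex operators}\label{sec:frame}

For a point $x=(t,\bs x)$ of Minkowski space $\M_2$, put $x^\pm=t\pm\bs x$, so
that $x^2=x^+x^-$ and $dx=\frac12dx^+dx^-$. A \emph{double cone of size $L$} is
a translate of the set $\{0\le x^\pm\le L\}$. As in \cite{BR}, the scale
parameter of the Hadamard parametrix is set to $1$, and the propagators are
\begin{gather*}
\Delta^{\rm R/A}(x)=-\tfrac12\theta(\pm t-|\bs x|),\qquad
H(x)=-\tfrac1{4\pi}\ln|x^+x^-|,\\
W=H+\tfrac i2(\Delta^{\rm R}-\Delta^{\rm A}),\qquad
\Delta^{\rm F}=H+\tfrac i2(\Delta^{\rm R}+\Delta^{\rm A}),\qquad
\Delta^{\rm AF}=\overline{\Delta^{\rm F}}.
\end{gather*}
The last three are locally integrable functions with the same real part $H$.

Observables are normal ordered functionals $\no F$ of a configuration
$\ph\in\cE=C^\infty(\M_2,\R)$, with normal ordering taken with respect to $H$.
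Their $\star$-product, time-ordered products $\cT_n$ and antichronological
products $\bar\cT_n$ are given by Wick's formula, with contractions $\hbar W$,
$\hbar\Delta^{\rm F}$ and $\hbar\Delta^{\rm AF}$ respectively. The expectation
value $\omega_{\ph,H}$ is defined by $\omega_{\ph,H}(\no F)=F(\ph)$.

Fix $a>0$ and a cutoff $g\in C_c^\infty(\M_2)$. The vertex operators and the
interaction are given by
\[
V_{\pm a}(\ph)=\int e^{\pm ia\ph(x)}g(x)\,dx,\qquad V=\tfrac12(V_a+V_{-a}).
\]
Throughout, we assume that $\beta\doteq\hbar a^2/4\pi<1$. The $S$-matrix is the
series
$\cS(\lambda\no V)=\sum_n\frac1{n!}(i\lambda/\hbar)^n\cT_n(\no V^{\otimes n})$.
A contraction between $e^{ia\sigma_i\ph(x_i)}$ and $e^{ia\sigma_j\ph(x_j)}$
multiplies the integrand by $-\hbar a^2\sigma_i\sigma_j\Delta^{\rm F}(x_i-x_j)$.
Summing the contractions in the integrand, as in \cite{BR}, one obtains the
expectation value of the $n$-th order term in $\omega_{\ph,H}$:
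\begin{equation}\label{eq:Sn}
S_n(\ph)=\frac1{n!}\Big(\frac{i\lambda}{2\hbar}\Big)^n
\sum_{\sigma\in\{\pm1\}^n}\int
\prod_{i<j}e^{-\hbar a^2\sigma_i\sigma_j\Delta^{\rm F}(x_i-x_j)}
\prod_{j}e^{ia\sigma_j\ph(x_j)}g(x_j)\,dx_j\,.
\end{equation}
This is the quantity denoted by $S_n(V)(g^{\otimes n})(\ph)$ in \cite{BR}. Write
$\underline x^\pm=(x_1^\pm,\dots,x_n^\pm)$. Since
$\operatorname{Re}\Delta^{\rm F}=H$, the modulus of the integrand is, almost
everywhere,
\begin{equation}\label{eq:modulus}
w_\sigma(\underline x^+)^\beta\,w_\sigma(\underline x^-)^\beta\prod_j|g(x_j)|,
\qquad\text{where}\quad
w_\sigma(u)\doteq\prod_{i<j}|u_i-u_j|^{\sigma_i\sigma_j}.
\end{equation}

\section{The main estimate for the $S$-matrix}\label{sec:S}

\begin{prop}\label{prop:main}
Let $\beta<1$ and let $g$ be supported in a double cone of size $1$. Put
$c=2^\beta e\,\Gamma(1-\beta)$ and $C=c^2\|g\|_\infty/2\hbar$. Then the integrals
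in \eqref{eq:Sn} converge absolutely, and for all $n\ge0$ and $\ph\in\cE$,
\begin{equation}\label{eq:main}
|S_n(\ph)|\le\frac{C^n|\lambda|^n}{(n!)^{1-\beta}}\,.
\end{equation}
In particular, for every $p>1$ with $\beta p<1$ and all $n\ge2$,
\begin{equation}\label{eq:BR}
|S_n(\ph)|\le
\frac{\lfloor\frac n2\rfloor\,C^n|\lambda|^n}{(\lfloor\frac n2\rfloor!)^{1-1/p}}\,.
\end{equation}
\end{prop}

The bound \eqref{eq:BR} is that of \cite[Proposition~6]{BR}. It has to be read
for $n\ge2$ there as well, since its right hand side vanishes for $n=0,1$.

\begin{proof}
For $n\le1$, \eqref{eq:main} is immediate, so let $n\ge2$. For
$0\le u_1<\dots<u_n\le1$ define
\[
G(u)\doteq\frac{\prod_{i=1}^{n-2}(u_{i+2}-u_i)^{1/2}}
{\prod_{i=1}^{n-1}(u_{i+1}-u_i)}\,,
\]
and extend $G$ to a symmetric function of $n$ distinct points of $[0,1]$.

We first show that $w_\sigma\le G$ for every $\sigma$. After relabelling points
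and charges together, we may assume $u_1<\dots<u_n$. For an interval $J$, let
$N_J$ be the number of the points $u_i$ in $J$, and let
$Q_J=\sum_{u_i\in J}\sigma_i$ be their charge. Let $\chi_{ij}(J)$ be $1$ if $J$
contains both $u_i$ and $u_j$, and $0$ otherwise. The points in $J$ have
consecutive indices, so for $N_J\ge2$,
\begin{equation}\label{eq:count}
2\sum_{i<j}\sigma_i\sigma_j\chi_{ij}+2\sum_i\chi_{i,i+1}-\sum_i\chi_{i,i+2}
=(Q_J^2-N_J)+2(N_J-1)-(N_J-2)=Q_J^2\,.
\end{equation}
For $N_J\le1$ the left hand side is zero. Now give the intervals
$J=[s,s+\min(r,1)]$, where $s\in\R$ and $r>0$, the measure $d\nu=r^{-2}ds\,dr$.
With $\ell=u_j-u_i\in(0,1]$, we have
\[
\int\chi_{ij}\,d\nu
=\int_\ell^1\frac{r-\ell}{r^2}\,dr+\int_1^\infty\frac{1-\ell}{r^2}\,dr
=-\ln(u_j-u_i)\,.
\]
Integrating \eqref{eq:count} therefore gives
\begin{equation}\label{eq:identity}
2\ln G(u)-2\ln w_\sigma(u)=\int_{\{N_J\ge2\}}Q_J^2\,d\nu\ \ge\ 0\,.
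\end{equation}

Next we integrate $G^\beta$. The $n-2$ numbers $u_{i+2}-u_i$ have sum at most
$2$. By the inequality of arithmetic and geometric means, their product is at
most $2^{n-2}/(n-2)!\le4^n/n!$. On each of the $n!$ ordered sectors of
$[0,1]^n$, take as coordinates the leftmost point and the $n-1$ gaps $y_i$
between neighbours. Since $\sum y_i\le1$, we may insert the factor
$e^{n(1-\sum y_i)}\ge1$ and then let each $y_i$ run over $(0,\infty)$. Thus
\begin{align}
\int_{[0,1]^n}G^\beta\,du
&\le n!\,\Big(\frac{4^n}{n!}\Big)^{\beta/2}e^n
\Big(\int_0^\infty y^{-\beta}e^{-ny}\,dy\Big)^{n-1}\nonumber\\
&=(2^\beta e)^n\,\Gamma(1-\beta)^{n-1}\,
\frac{(n!)^{1-\beta/2}}{(n^{n-1})^{1-\beta}}
\ \le\ c^n\,(n!)^{\beta/2},\label{eq:Gint}
\end{align}
because $n^{n-1}\ge n!$ and $\Gamma(1-\beta)\ge1$.

By \eqref{eq:modulus}, \eqref{eq:identity}, \eqref{eq:Gint} and the translation
invariance of $w_\sigma$, each of the $2^n$ integrands in \eqref{eq:Sn} has
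$L^1$-norm at most $(\|g\|_\infty/2)^n\,c^{2n}(n!)^\beta$. This proves
\eqref{eq:main}. Finally, \eqref{eq:BR} follows from $1-\beta>1-1/p>0$.
\end{proof}

\section{Hadamard states and the vacuum}\label{sec:states}

We now derive the convergence statements of \cite{BR} for the other states
considered there. Let $Q=\sum_j\sigma_j$ be the total charge. Since
$2\sum_{i<j}\sigma_i\sigma_j=Q^2-n$, we have
\begin{equation}\label{eq:scale}
w_\sigma(Lu)=L^{(Q^2-n)/2}\,w_\sigma(u)\qquad(L>0).
\end{equation}
In particular, the integrals in \eqref{eq:Sn} converge absolutely for every
$g\in C_c^\infty(\M_2)$. We set $G=1$ for $n\le1$, so that \eqref{eq:identity}
and the final bound in \eqref{eq:Gint} hold for all $n$.

The 2-point function of a quasifree Hadamard state is $W+v$, where $v(x,y)$ is
real, smooth and symmetric and solves the wave equation in each argument. The
associated coherent states are
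\[
\omega_{\ph,H+v}(\no F)=(\alpha_vF)(\ph),\qquad
\alpha_v=\exp\big(\tfrac\hbar2\big\langle v,\tfrac{\delta^2}{\delta\ph^2}\big\rangle\big).
\]
Hence the $n$-th order $S_n^v(\ph)$ of $\omega_{\ph,H+v}(\cS(\lambda\no V))$ is
given by \eqref{eq:Sn}, with the additional factor
\[
e^{-2\pi\beta v_\sigma},\qquad
v_\sigma\doteq\sum_{i,j=1}^n\sigma_i\sigma_j\,v(x_i,x_j),
\]
in the integrand. (Normal ordering $V$ with respect to $H+v$ instead would only
replace $g(x)$ by $e^{2\pi\beta v(x,x)}g(x)$.) The exponent has $n^2$ terms, so
the boundedness of $v$ on the support of $g$ is not enough to control it. We use
the right hand side of \eqref{eq:identity}, which was discarded above. A related
refinement of Onsager's inequality on a line appears in \cite{LRV}.

\begin{cor}\label{cor:Had}
Let $B\subset\M_2$ be compact, and let $M$ bound the moduli of $v$ and of its
first and second derivatives in null coordinates on $B\times B$. If $g$ is
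supported in a double cone of size $L\le e^{-6\pi M}$ contained in $B$, then
\[
|S_n^v(\ph)|\le e^\beta\,\frac{(L^{2-\beta}C|\lambda|)^n}{(n!)^{1-\beta}}
\qquad\text{for all } n\ge0,\ \ph\in\cE .
\]
The expectation value of the $S$-matrix in $\omega_{\ph,H+v}$ therefore
converges for every $\lambda$.
\end{cor}

\begin{proof}
Choose the origin so that the double cone is $\{0\le x^\pm\le L\}$. Write
$\underline x^\pm=Lu^\pm$, and for $s\in[0,1]$ put
$q_\pm(s)=\sum_{j:\,u_j^\pm\ge s}\sigma_j$. Let $\|\cdot\|$ be the norm of
$L^2(0,1)$.

In \eqref{eq:identity} for $u=u^\pm$, keep only the intervals $J=[s,s+1]$ with
$s\in[0,1]$. They carry the measure $ds$, they satisfy $Q_J=q_\pm(s)$, and
$Q_J^2\le1$ if $N_J\le1$. Hence
\begin{equation}\label{eq:refined}
w_\sigma(u^\pm)\le G(u^\pm)\,e^{\frac12-\frac12\|q_\pm\|^2}.
\end{equation}
A smooth solution of the wave equation satisfies
$\psi(x^+,x^-)=\psi(x^+,0)+\psi(0,x^-)-\psi(0,0)$ in null coordinates, and so
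\[
\sum_j\sigma_j\psi(x_j)=Q\,\psi(0,0)
+L\int_0^1\big(q_+(s)\,\partial_+\psi(Ls,0)+q_-(s)\,\partial_-\psi(0,Ls)\big)\,ds .
\]
Apply this to both arguments of $v$. Since $6\pi M\le\ln\frac1L$ and
$L^2\ln\frac1L\le\frac12$, we get
\begin{align}
2\pi|v_\sigma|&\le2\pi M\big(|Q|+L\|q_+\|+L\|q_-\|\big)^2
\le6\pi M\big(Q^2+L^2\|q_+\|^2+L^2\|q_-\|^2\big)\nonumber\\
&\le Q^2\ln\tfrac1L+\tfrac12\|q_+\|^2+\tfrac12\|q_-\|^2 .\label{eq:v}
\end{align}
Together, \eqref{eq:scale}, \eqref{eq:refined} and \eqref{eq:v} give
\[
e^{-2\pi v_\sigma}\,w_\sigma(\underline x^+)\,w_\sigma(\underline x^-)
\le e\,L^{-n}\,G(u^+)\,G(u^-).
\]
Raise this to the power $\beta$ and integrate with \eqref{eq:Gint}. The change
of variables from $\underline x^\pm$ to $u^\pm$ contributes the factor $L^{2n}$.
\end{proof}

The vacuum expectation value is defined in \cite{BR} order by order. One
replaces $\Delta^{\rm F}$ in \eqref{eq:Sn} by the massive propagator
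$\Delta_m^{\rm F}(x)=\frac1{2\pi}K_0(m\sqrt{-x^2+i0})$, multiplies each vertex
operator by $m^\beta$ (a change of normal ordering), and lets $m\to0$. We denote
the limit by $S_n^{\rm vac}(\ph)$. Put $\kappa=2e^{-\gamma}$, where $\gamma$ is
Euler's constant.

\begin{cor}\label{cor:vac}
Let $g$ be supported in a double cone of arbitrary size $L$. Then the limit
$S_n^{\rm vac}(\ph)$ exists, and
$|S_n^{\rm vac}(\ph)|\le(\kappa^\beta L^{2-\beta}C|\lambda|)^n/(n!)^{1-\beta}$
for all $n\ge0$ and $\ph\in\cE$.
\end{cor}

\begin{proof}
We have $K_0(z)=-\ln(z/\kappa)+o(1)$ as $z\to0$ in $\operatorname{Re}z\ge0$.
Therefore
\begin{equation}\label{eq:mass}
\Delta_m^{\rm F}=\Delta^{\rm F}-\tfrac1{2\pi}\ln(m/\kappa)+o(1)\qquad(m\to0),
\end{equation}
uniformly on bounded subsets of $\{x^2\ne0\}$. The integrand of \eqref{eq:Sn} is
thus multiplied by $\kappa^{\beta n}(m/\kappa)^{\beta Q^2}(1+o(1))$. By dominated
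convergence, $S_n^{\rm vac}(\ph)$ is $\kappa^{\beta n}$ times the sum of the
terms of \eqref{eq:Sn} with $Q=0$. For these, \eqref{eq:scale} and
\eqref{eq:identity} give $w_\sigma(Lu)\le L^{-n/2}G(u)$ on $[0,1]^n$, and we
integrate with \eqref{eq:Gint} as before.
\end{proof}

\begin{rem}
The $l$-th functional derivative in the directions $\psi_1,\dots,\psi_l\in\cE$
multiplies the integrand of \eqref{eq:Sn} by
$\prod_k\big(ia\sum_j\sigma_j\psi_k(x_j)\big)$. This factor is bounded by
$(an)^l\prod_k\sup_{\supp g}|\psi_k|$. All our estimates concern the modulus of
the integrand, so the three series above converge uniformly in $\ph$ together
with each of their functional derivatives.
\end{rem}

\section{Interacting fields}\label{sec:fields}

For $f\in C_c^\infty(\M_2)$, let $\Phi(f)(\ph)=\int f\ph\,dx$. The current is
$\partial_\mu\Phi(f)=-\Phi(\partial_\mu f)$. Bogoliubov's formula defines the
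interacting field as the series $\Phi(f)_I=\sum_n\frac{\lambda^n}{n!}R_n$, where
\begin{equation}\label{eq:Rn}
R_n=\Big(\frac i\hbar\Big)^n\sum_{k=0}^n\binom nk(-1)^k\,
\bar\cT_k(\no V^{\otimes k})\star
\cT_{n-k+1}\big(\no V^{\otimes(n-k)}\otimes\Phi(f)\big).
\end{equation}

\begin{cor}
For $g$ as in Corollary~\ref{cor:Had}, the expectation values of $\Phi(f)_I$ and
$\partial_\mu\Phi(f)_I$ in $\omega_{\ph,H+v}$ converge absolutely for all $f$,
$\ph$ and $\lambda$. For every $g\in C_c^\infty(\M_2)$, the same holds for the
vacuum expectation value of $\partial_\mu\Phi(f)_I$.
\end{cor}

\begin{proof}
By Wick's formula, the $k$-th product in \eqref{eq:Rn} leads to the integrand of
$S_n^v(\ph)$ with two changes. First, $\Delta^{\rm F}(x_i-x_j)$ is replaced by
$\Delta^{\rm AF}(x_i-x_j)$ if $i<j\le k$, and by $W(x_i-x_j)$ if $i\le k<j$.
This does not affect the modulus. Second, the linear functional $\Phi(f)$ is
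contracted at most once, which produces the factor
\begin{equation}\label{eq:factor}
\int f\ph\,dx+i\hbar a\sum_{j=1}^n\sigma_j
\int\big(P_j(x_j-y)+v(x_j,y)\big)f(y)\,dy\,,
\end{equation}
with $P_j=W$ for $j\le k$ and $P_j=\Delta^{\rm F}$ for $j>k$. These kernels are
locally integrable. Hence \eqref{eq:factor} is bounded on $(\supp g)^n$ by
$b\,(n+1)$, with $b$ independent of $n$, $k$ and $\sigma$. As
$\sum_k\binom nk=2^n$, the $n$-th order term is at most $b\,(n+1)2^n$ times the
bound in Corollary~\ref{cor:Had}, and this is summable.

For the vacuum we put $v=0$ and use the massive propagators. The expansion
\eqref{eq:mass} holds with the same constant for
$\Delta_m^{\rm AF}=\overline{\Delta_m^{\rm F}}$ and for
$W_m(x)=\frac1{2\pi}K_0(m\sqrt{-x^2+i0\,t})$. For the current, the divergent
constant drops out of \eqref{eq:factor}, because $\int\partial_\mu f\,dx=0$. The
limit $m\to0$ can therefore be taken as in Corollary~\ref{cor:vac}. The result is
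at most $b\,(n+1)2^n$ times the bound given there.
\end{proof}

\section{Conclusion}

The main estimate of \cite{BR} follows from the counting identity
\eqref{eq:count} and the integral \eqref{eq:Gint}. Neutral and charged
configurations are treated together, no H\"older exponent is needed, and the
constant and the admissible size of the support are explicit. The hypothesis
$\beta<1$ makes the singularity $y^{-\beta}$ of a single gap integrable, and it
lets the factor $1/n!$ outweigh the contribution $(n!)^{\beta/2}$ of each of the
two null directions.

\begin{thebibliography}{JSW20}

\bibitem[BM03]{BM}
E.~Bacry and J.~F.~Muzy, \emph{Log-infinitely divisible multifractal processes},
Commun. Math. Phys. \textbf{236} (2003), 449--475.

\bibitem[BFR21]{BFR}
D.~Bahns, K.~Fredenhagen and K.~Rejzner, \emph{Local nets of von Neumann algebras
in the Sine-Gordon model}, Commun. Math. Phys. \textbf{383} (2021),
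arXiv:1712.02844.

\bibitem[BPR21]{BPR}
D.~Bahns, N.~Pinamonti and K.~Rejzner, \emph{Equilibrium states for the massive
Sine-Gordon theory in the Lorentzian signature}, arXiv:2103.09328.

\bibitem[BR16]{BR}
D.~Bahns and K.~Rejzner, \emph{The Quantum Sine-Gordon model in perturbative
AQFT}, arXiv:1609.08530; Commun. Math. Phys. \textbf{357} (2018), 421--446.

\bibitem[FC22a]{FC1}
M.~B.~Fr\"ob and D.~Cadamuro, \emph{Local operators in the Sine-Gordon model:
$\partial_\mu\phi\,\partial_\nu\phi$ and the stress tensor}, arXiv:2205.09223.

\bibitem[FC22b]{FC2}
M.~B.~Fr\"ob and D.~Cadamuro, \emph{A quantum energy inequality in the
Sine--Gordon model}, arXiv:2212.07377.

\bibitem[Fr\"o76]{Fro}
J.~Fr\"ohlich, \emph{Classical and quantum statistical mechanics in one and two
dimensions: two-component Yukawa and Coulomb systems}, Commun. Math. Phys.
\textbf{47} (1976), 233--268.

\bibitem[GP77]{GP}
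J.~Gunson and L.~S.~Panta, \emph{Two-dimensional neutral Coulomb gas}, Commun.
Math. Phys. \textbf{52} (1977), 295--304.

\bibitem[JSW19]{JSW1}
J.~Junnila, E.~Saksman and C.~Webb, \emph{Decompositions of log-correlated fields
with applications}, Ann. Appl. Probab. \textbf{29} (2019), arXiv:1808.06838.

\bibitem[JSW20]{JSW2}
J.~Junnila, E.~Saksman and C.~Webb, \emph{Imaginary multiplicative chaos:
moments, regularity and connections to the Ising model}, Ann. Appl. Probab.
\textbf{30} (2020), arXiv:1806.02118.

\bibitem[LRV19]{LRV}
H.~Lacoin, R.~Rhodes and V.~Vargas, \emph{A probabilistic approach of ultraviolet
renormalization in the boundary Sine-Gordon model}, arXiv:1903.01394.

\bibitem[Ons39]{Ons}
L.~Onsager, \emph{Electrostatic interaction of molecules}, J. Phys. Chem.
\textbf{43} (1939), 189--196.

\bibitem[RV14]{RV}
R.~Rhodes and V.~Vargas, \emph{Gaussian multiplicative chaos and applications: a
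review}, Probab. Surveys \textbf{11} (2014), arXiv:1305.6221.

\end{thebibliography}
\end{document}
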